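\documentclass{amsart}

\title{Progressions of primes with small common difference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{Cor}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Av}{Av}

\begin{document}
\begin{abstract}
We show that every subset of positive relative density of the primes up to
$N$ contains $k$-term arithmetic progressions with common difference at most
$(\log N)^{k2^{k-3}+\epsilon}$. This improves Shao's exponent $(k-1)2^{k-2}$
for every $k\geq 3$. For three terms the exponent drops from $4$ to
$3+\epsilon$.
\end{abstract}

\maketitle

\section{Introduction and Results}

Fix $k\geq 3$ and $\delta>0$, and let $\mathcal{A}$ be a set of at least
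$\delta N/\log N$ primes not exceeding $N$. Green and Tao \cite{GT} proved
that for large $N$ the set $\mathcal{A}$ contains an arithmetic progression
of length $k$. We ask how small its common difference can be made.

Tao and Ziegler \cite{TZ} showed that the difference can be bounded by a
power of $\log N$, with an exponent depending only on $k$. They also noted
that this exponent cannot be less than $k-1$. Indeed, by the upper bound
sieve the primes up to $N$ contain $\cO(NH/\log^k N)$ progressions with
difference at most $H$. If $H$ is a small multiple of $\log^{k-1}N$, all of
them can be destroyed by deleting a small proportion of the primes. For random
sets of integers this deletion argument gives the true threshold, by work of
Kohayakawa, \L uczak and R\"odl \cite{KLR} for $k=3$, and of Conlon and Gowers
\cite{CG} and Schacht \cite{Sch} in general. One therefore expects the
following (see \cite{TZ}).

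\begin{conj}
\label{Con:Narrow}
For large $N$ the set $\mathcal{A}$ contains a $k$-term progression with
common difference $\cO_{k,\delta}(\log^{k-1}N)$.
\end{conj}

The strongest earlier result known to us is due to Shao \cite{Shao}.

\begin{theo}[Shao]
For large $N$ the set $\mathcal{A}$ contains a $k$-term progression with
common difference $\cO_{k,\delta}\big((\log N)^{(k-1)2^{k-2}}\big)$.
\end{theo}

This exponent is the limit of what the linear forms condition of Conlon, Fox
and Zhao \cite{CFZ} can give. Among the forms in that condition,
$(k-1)2^{k-2}$ pairs coincide on a single hyperplane, and each coincidence
costs a factor $\log N$. We go below this limit. Throughout the paper we write
\[
\ell=k2^{k-3}.
\]

\begin{theo}
\label{thm:Primes}
Let $k\geq 3$ and $\delta,\epsilon>0$. Suppose that $N$ is sufficiently large
and that $(\log N)^{\ell+\epsilon}\leq H\leq N^{1/2}$. Then every set of at
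least $\delta N/\log N$ primes not exceeding $N$ contains
\[
\gg_{k,\delta,\epsilon}\frac{NH}{\log^k N}
\]
arithmetic progressions of length $k$ with common difference in $[1,H]$.
\end{theo}

The theorem is unconditional, and the number of progressions has the correct
order of magnitude. For $k=3,4,5$ we have $\ell=3,8,20$, while Shao's
exponents are $4,12,32$. We do not reach Conjecture~\ref{Con:Narrow}, which
remains open for every $k\geq 3$.

Theorem~\ref{thm:Primes} comes from a relative Szemer\'edi theorem for random
weights, of which only boundedly many moments need to be known. Let $M$ be a
prime and $\F=\Z/M\Z$. We write $\Av$ for the uniform average over variables
in $\F$, and $\E$ for expectation. All probability spaces are finite. The
\emph{excess} of a tuple $a=(a_1,\ldots,a_j)$ is
$e(a)=j-|\{a_1,\ldots,a_j\}|$. For $L\geq 1$ we call a random function
$\nu:\F\to[0,\infty)$ \emph{$(m,L,\eta)$-independent} if there is a function
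$\tau:\F\to[0,\infty)$ with $\Av\tau\leq\eta$, such that for all $j\leq m$ and
$a\in\F^j$ we have
\begin{align}
\big|\E\,\nu(a_1)\cdots\nu(a_j)-1\big|
 &\leq\eta+\sum_{i\neq i'}\tau(a_i-a_{i'})\qquad\text{if }e(a)=0,
\label{eq:distinct}\\
\E\,\nu(a_1)\cdots\nu(a_j)&\leq L^{\max(e(a),1)}.
\label{eq:repeated}
\end{align}

\begin{theo}
\label{thm:Relative}
Let $k\geq 3$ and $0<\theta<1$, and put $m=2\ell\lceil 6\ell/\theta\rceil$.
For every $\delta>0$ there are $c,\eta>0$ with the following property. Suppose
that $M$ is a sufficiently large prime, that $L^\ell\leq M^{1-\theta}$, and
that $\nu$ is $(m,L,\eta)$-independent. Then with probability at least
$1-\delta$, every function $f$ with $0\leq f\leq\nu$ and $\Av f\geq\delta$
satisfies
\begin{equation}
\label{eq:count}
\Av_{n,h}f(n)f(n+h)\cdots f(n+(k-1)h)\geq c.
\end{equation}
\end{theo}

Since $m$ does not depend on $\delta$, a fixed amount of independence is
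enough for subsets of any positive relative density.

\begin{Cor}
Let $k,\theta,m$ be as in Theorem~\ref{thm:Relative}, and fix $\delta>0$. Let
$S$ be a random subset of $\F$ which contains each element with probability
$p\geq M^{-(1-\theta)/\ell}$, any $m$ of these events being independent. Then
with probability tending to $1$ as $M\to\infty$, every subset of $S$ with at
least $\delta pM$ elements contains a non-constant $k$-term progression.
\end{Cor}

Like \cite{TZ} and \cite{Shao}, we pass from $\nu$ to bounded functions by the
densification argument of \cite{CFZ}. The central estimate of that argument
removes $k-1$ unknown functions by as many applications of the Cauchy--Schwarz
inequality. We stop two steps earlier, discard the degenerate shifts, and bound
the remaining bilinear form by the trace of a high power. This replaces a
$4$-cycle by a long cycle, in which identifying two vertices merges at most one
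pair of edges instead of two. The trace method is classical, see \cite{FK}.
Combining it with a Cauchy--Schwarz step is familiar from the refutation of
random constraint satisfaction problems \cite{FGK,AOW}.

\section{Proof of Theorem~\ref{thm:Relative}}

We fix $k$ and $\theta$ and consider an arbitrary sequence of instances with
$M\to\infty$ and $\eta\to 0$. The symbol $o(1)$ refers to this sequence, and
implied constants depend on $k$ and $\theta$. It suffices to obtain
(\ref{eq:count}) with probability $1-o(1)$ and with $c=c(k,\delta)$.

Expanding the products shows that (\ref{eq:distinct}) and (\ref{eq:repeated})
remain true when $\nu$ is replaced by $(1+\nu)/2$. After replacing $f$ by
$f/2$ we may therefore assume that
\begin{equation}
\label{eq:half}
\nu\geq 1/2,\qquad\text{and hence}\qquad|\nu-1|\leq\nu.
\end{equation}

The first two lemmas control coincidences among the values of linear forms.

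\begin{lemm}
\label{Lem:Small}
Let $\psi_1,\ldots,\psi_j$ be distinct linear forms on $\F^d$, where
$j\leq 2\ell$. Suppose that, for each of the $d$ variables, all but at most
$\ell$ of the forms have the same coefficient at this variable. Let $e(z)$ be
the excess of $(\psi_1(z),\ldots,\psi_j(z))$. Then
\[
\Av_z\one_{e(z)\geq 1}L^{e(z)}\ll M^{-\theta}
\qquad\text{and}\qquad
\E\Av_z\prod_{i=1}^j\nu(\psi_i(z))=1+o(1).
\]
\end{lemm}

\begin{proof}
Let $V(z)$ be the span of those differences $\psi_i-\psi_{i'}$ which vanish
at $z$. The points with $\dim V(z)\geq 2$ have density $\cO(M^{-2})$, and they
contribute $\cO(L^{2\ell}M^{-2})$ to the first average.

The points with $\dim V(z)=1$ have density $\cO(M^{-1})$. For such a point
choose a variable which occurs in a generator of $V(z)$. Two distinct forms
with the same coefficient at this variable cannot differ by an element of
$V(z)$, so they take different values at $z$. Hence $e(z)\leq\ell$, and these
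points contribute $\cO(L^\ell/M)$. This proves the first estimate.

The second estimate follows from the first, together with (\ref{eq:distinct})
and (\ref{eq:repeated}), since each $\psi_i(z)-\psi_{i'}(z)$ with $i\neq i'$
is uniformly distributed.
\end{proof}

The hypothesis of Lemma~\ref{Lem:Small} passes to subsystems.

Now put $r=\lceil 6\ell/\theta\rceil$. Let
$\lambda_0,\ldots,\lambda_{k-1}\in\F$ be distinct, with $\lambda_{k-2}=1$ and
$\lambda_{k-1}=0$. Let $B_0,\ldots,B_{k-3}$ be subsets of $\F$ of size
$2^{k-3}$, and let $B_{k-2},B_{k-1}$ be subsets of size $2^{k-2}$. Consider a
cycle of length $2r$ whose vertices are variables
$x_1,y_1,\ldots,x_r,y_r\in\F$, in this order. We attach the points of
$x_i+B_{k-2}$ to the vertex $x_i$, and the points of $y_i+B_{k-1}$ to the
vertex $y_i$. To an edge joining an $x$-vertex $x$ to a $y$-vertex $y$ we
attach the points of
\[
\lambda_jx+(1-\lambda_j)y+B_j,\qquad 0\leq j\leq k-3.
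\]
A vertex and an edge together carry $2^{k-2}+(k-2)2^{k-3}=\ell$ points. In
total we obtain a tuple of $2r\ell=m$ points.

\begin{lemm}
\label{Lem:Cycle}
The excess $e$ of this tuple satisfies
$\Av_{x_1,\ldots,y_r}\one_{e\geq 1}L^e\ll M^{-\theta}$.
\end{lemm}

\begin{proof}
Delete a vertex $v$ and its two edges, and let $e_v$ be the excess of the
points attached to the remaining path. At most $2\ell$ points were deleted,
so $e\leq e_v+2\ell$.

Choose the variables of the path one after another. The points of the first
vertex are distinct. Every further step adds one vertex and one edge, that is,
$\ell$ points lying in $k-1$ translates of the sets $B_j$. The new variable
occurs in these translates with distinct non-zero coefficients. Hence, for all
but $\cO(1)$ of its values, the new points differ from each other and from all
earlier points. Call a step special if this fails, and let $s_v$ be the number
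of special steps. Then $e_v\leq\ell s_v$, and the choices with $s_v=s$ have
density $\cO(M^{-s})$. For $s_0>0$ it follows that
\begin{equation}
\label{eq:path}
\Av\one_{s_v\geq s_0}L^{e_v}\ll\sum_{s_0\leq s\leq 2r}(L^\ell/M)^s
\ll M^{-\theta s_0}.
\end{equation}

Suppose first that $1\leq e<r/2$. At most $2e$ points share their value with
another point. The vertices and edges carrying them involve at most $4e<2r$
vertices. If $v$ is any other vertex, then $e_v=e$, and so $s_v\geq 1$.
Summing (\ref{eq:path}) over $v$ we see that this case contributes
$\cO(M^{-\theta})$.

If $e\geq r/2$, take $v=x_1$. Then $s_v\geq r/(2\ell)-2\geq 3/\theta-2$, and
by (\ref{eq:path}) this case contributes
$\ll L^{2\ell}M^{-3+2\theta}\leq M^{-1}$.
\end{proof}

We write $\langle f,g\rangle=\Av fg$ and $\|f\|_2^2=\langle f,f\rangle$. For
a tuple $\mathbf{f}=(f_0,\ldots,f_{k-1})$ of real functions on $\F$ put
\[
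T(\mathbf{f})=\Av_{n,h}\prod_{j=0}^{k-1}f_j(n+jh),\qquad
D_i\mathbf{f}(n)=\Av_h\prod_{j\neq i}f_j(n+(j-i)h).
\]
Thus $T(\mathbf{f})=\langle f_i,D_i\mathbf{f}\rangle$ for every $i$. The
following lemma takes the place of the strong linear forms estimate of
\cite{CFZ}.

\begin{lemm}
\label{Lem:Dual}
For $0\leq i\leq k-1$ we have
\[
\E\,\sup\big|\langle\nu-1,D_i\mathbf{f}\cdot D_i\mathbf{f}'\rangle\big|=o(1),
\]
the supremum being taken over all tuples with $|f_j|,|f_j'|\leq\nu$ for
$j\neq i$.
\end{lemm}

\begin{proof}
Let $c_0=0$, let $c_1,\ldots,c_{k-1}$ be the numbers $j-i$ with $j\neq i$, and
renumber the functions accordingly. For $0\leq s\leq k-3$ and
$t=(t_0,\ldots,t_s)$ let $B_j^s$ be the multiset of all sums
\[
\sum_{0\leq q\leq s,\;q\neq j}\omega_q(c_j-c_q)t_q,\qquad\omega_q\in\{0,1\},
\]
and put
\[
\nu_j^s(x)=\prod_{b\in B_j^s}\nu(x+b),\qquad
\rho^s(x)=\prod_{b\in B_0^s}\big(\nu(x+b)-1\big).
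\]
Define
\[
Q_s=\sup\Big|\E\Av_{t,n,h}\,\rho^s(n)\prod_{1\leq j\leq s}\nu_j^s(n+c_jh)
\prod_{s<j\leq k-1}F_j(n+c_jh)\Big|,
\]
where the real functions $F_j$ may depend on $\nu$ and $t$, subject to
$|F_j|\leq\nu_j^s$. The quantity in the lemma is at most $Q_0$. To see this,
choose extremal tuples $\mathbf{f},\mathbf{f}'$ for each $\nu$, absorb the
sign into $f_1$, and take $F_j(x)=f_j(x)f_j'(x+c_jt_0)$.

Let $1\leq s\leq k-3$. In $Q_{s-1}$ substitute $x=n+c_sh$, so that
$n+c_jh=x+(c_j-c_s)h$, and bound $|F_s(x)|$ by $\nu_s^{s-1}(x)$. Apply the
Cauchy--Schwarz inequality in $(\nu,t,x)$ with weight
$\nu_s^{s-1}(x)=\nu_s^s(x)$, and call the two copies of the remaining variable
$h$ and $h+t_s$. For $j\neq s$ the multiset $B_j^s$ is the union of
$B_j^{s-1}$ and $B_j^{s-1}+(c_j-c_s)t_s$. Hence
\[
Q_{s-1}^2\leq\big(\E\Av_{t,x}\nu_s^{s-1}(x)\big)\,Q_s=(1+o(1))\,Q_s,
\]
where we applied Lemma~\ref{Lem:Small} to a system of $2^s\leq\ell$ forms. It
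remains to prove that $Q_{k-3}=o(1)$.

From now on $s=k-3$, and we omit the superscript. The multiset $B_j$ has
$2^{k-3}$ elements for $j\leq k-3$, and $2^{k-2}$ elements for $j=k-2,k-1$. So
the expressions
\begin{equation}
\label{eq:system}
n+c_jh+b,\qquad 0\leq j\leq k-1,\quad b\in B_j,
\end{equation}
are $\ell+2^{k-2}\leq 2\ell$ distinct linear forms in $(n,h,t)$. The $2^{k-2}$
forms with $j=k-1$ have the same coefficients at $n$ and at $h$. Each $t_q$ is
absent from $2^{k-2}$ of the forms with $j\geq k-2$. Thus
Lemma~\ref{Lem:Small} applies to (\ref{eq:system}).

Call $t$ degenerate if some $B_j$ has a repeated element. For such $t$ the
values of (\ref{eq:system}) have positive excess for all $n$ and $h$. By
(\ref{eq:half}), (\ref{eq:repeated}) and Lemma~\ref{Lem:Small}, the degenerate
$t$ contribute $\cO(M^{-\theta})$ to $Q_{k-3}$.

Let $\mathcal{G}$ be the set of the other $t$. Substitute $x=n+c_{k-2}h$ and
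$y=n+c_{k-1}h$. Then $n+c_jh=\lambda_jx+(1-\lambda_j)y$, where the elements
\[
\lambda_j=\frac{c_j-c_{k-1}}{c_{k-2}-c_{k-1}}\in\F
\]
are distinct, $\lambda_{k-2}=1$ and $\lambda_{k-1}=0$. Put $\alpha=\nu_{k-2}$,
$\beta=\nu_{k-1}$ and
\[
K(x,y)=\rho\big(\lambda_0x+(1-\lambda_0)y\big)
\prod_{j=1}^{k-3}\nu_j\big(\lambda_jx+(1-\lambda_j)y\big).
\]
Let $U$ be the operator given by
$Ug(x)=\Av_y\alpha(x)^{1/2}K(x,y)\beta(y)^{1/2}g(y)$. With $x_{r+1}=x_1$ we
have
\[
\|U\|^{2r}\leq\operatorname{tr}(UU^*)^r
=\Av_{x_1,\ldots,y_r}\prod_{q=1}^r\alpha(x_q)\beta(y_q)K(x_q,y_q)K(x_{q+1},y_q)
=:\Theta.
\]
Since $|F_{k-2}|\leq\alpha$ and $|F_{k-1}|\leq\beta$, it follows that
\[
\big|\Av_{x,y}F_{k-2}(x)K(x,y)F_{k-1}(y)\big|
\leq(\Av\alpha\cdot\Av\beta)^{1/2}\,\Theta^{1/(2r)}.
\]
By H\"older's inequality the contribution of $\mathcal{G}$ to $Q_{k-3}$ is at
most
\[
\big(\E\Av_t(\Av\alpha\cdot\Av\beta)\big)^{1/2}
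\big(\E\Av_t\one_{\mathcal{G}}(t)\,\Theta\big)^{1/(2r)}.
\]
The first factor is $1+o(1)$, by Lemma~\ref{Lem:Small} applied to a subsystem
of (\ref{eq:system}).

For $t\in\mathcal{G}$ the product defining $\Theta$ runs over the $m$ points
of Lemma~\ref{Lem:Cycle}. Each factor is a value of $\nu$ or of $\nu-1$, and
factors of the second kind do occur. By (\ref{eq:half}), (\ref{eq:repeated})
and Lemma~\ref{Lem:Cycle}, the tuples of positive excess contribute
$\cO(M^{-\theta})$ to $\E\,\Theta$. If the points $a_1,\ldots,a_m$ are
distinct, we multiply out and use (\ref{eq:distinct}). The main terms cancel,
so the expectation of the product is
\[
\ll\eta+\sum_{q\neq q'}\tau(a_q-a_{q'}).
\]
The $a_q$ are distinct linear forms in $(t,x_1,\ldots,y_r)$, so the average of
this bound over all these variables is $\cO(\eta)$. Hence the second factor is
$o(1)$, as required.
\end{proof}

For a real function $f$ on $\F$ define the cut norm
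\[
\|f\|_{\mathrm{cut}}=\sup\Big|\Av_{x\in\F^{k-1}}f(x_1+\dots+x_{k-1})
\prod_{j=1}^{k-1}u_j(x)\Big|,
\]
where $u_j$ takes values in $[0,1]$ and does not depend on $x_j$. Clearly
$|\Av f|\leq\|f\|_{\mathrm{cut}}$. If $0\leq g_j\leq 1$ for all $j\neq i$,
then
\begin{equation}
\label{eq:cut}
|\langle f,D_i\mathbf{g}\rangle|\leq\|f\|_{\mathrm{cut}}.
\end{equation}
Indeed, with $c_j$ as above, put $n=\sum x_j$ and $h=-\sum x_j/c_j$. Then
$(n,h)$ is uniformly distributed, and $n+c_jh$ does not depend on $x_j$.

We need two published results. The first is the dense model theorem, which
goes back to \cite{GT}. We use the version of Zhao \cite{Zhao}, see also
\cite[Section~5]{CFZ2}. The second is Szemer\'edi's theorem \cite{Sz}, in the
form obtained by the averaging argument of Varnavides \cite{Va}, see
\cite[Proposition~2.3]{GT}.

\begin{lemm}
\label{Lem:Known}
\mbox{}
\begin{enumerate}
\item If $\|\nu-1\|_{\mathrm{cut}}=o(1)$, then for every $f$ with
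$0\leq f\leq\nu$ there is some $g:\F\to[0,1]$ with
$\|f-g\|_{\mathrm{cut}}=o(1)$, uniformly in $f$.
\item For $\delta>0$ there is some $c_0(k,\delta)>0$, such that for large $M$
every $g:\F\to[0,1]$ with $\Av g\geq\delta$ satisfies
$T(g,\ldots,g)\geq c_0(k,\delta)$.
\end{enumerate}
\end{lemm}

\begin{proof}[Proof of Theorem~\ref{thm:Relative}]
We claim that with probability $1-o(1)$ the following statements hold for
all $i$.
\begin{enumerate}
\item[(a)] $\|\nu-1\|_{\mathrm{cut}}=o(1)$.
\item[(b)] $\|D_i\mathbf{w}-1\|_2=o(1)$ for every tuple $\mathbf{w}$ with
entries in $\{1,\nu\}$.
\item[(c)] $\langle\nu-1,D_i\mathbf{f}\cdot D_i\mathbf{f}'\rangle=o(1)$,
uniformly for $|f_j|,|f_j'|\leq 2\nu$.
\end{enumerate}
By $k-1$ applications of the Cauchy--Schwarz inequality we have
\[
\|\nu-1\|_{\mathrm{cut}}^{2^{k-1}}\leq
\Av_{n,t}\prod_{\omega\in\{0,1\}^{k-1}}\big(\nu(n+\omega\cdot t)-1\big).
\]
There are $2^{k-1}\leq 2\ell$ forms on the right, and each $t_q$ occurs in
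$2^{k-2}\leq\ell$ of them. Multiplying out and using Lemma~\ref{Lem:Small} we
find that the expectation is $o(1)$. In the same way
$\E\|D_i\mathbf{w}-1\|_2^2=o(1)$, since Lemma~\ref{Lem:Small} applies to the
$2(k-1)$ forms $n+c_jh$ and $n+c_jh'$ with $j\geq 1$. Together with
Lemma~\ref{Lem:Dual} and Markov's inequality this proves the claim.

Fix $\nu$ satisfying (a), (b) and (c). What follows is the densification
argument of \cite{CFZ}. We show that
\begin{equation}
\label{eq:transfer}
T(\mathbf{f})=T(\mathbf{g})+o(1)
\end{equation}
whenever, for all $j$, we have $0\leq f_j\leq w_j$ with $w_j\in\{1,\nu\}$,
$0\leq g_j\leq 1$ and $\|f_j-g_j\|_{\mathrm{cut}}=o(1)$. We use induction on
the number of indices with $w_j=\nu$. If there are none, we exchange the
functions one at a time by means of (\ref{eq:cut}).

Suppose that $w_i=\nu$. Put $F=D_i\mathbf{f}$, $G=D_i\mathbf{g}$ and
$F^*=\min(F,1)$. Since $0\leq F\leq D_i\mathbf{w}$, statement (b) gives
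$\|F\|_2\ll 1$ and $\|F-F^*\|_2=o(1)$. If $u:\F\to[0,1]$ is any function, the
induction hypothesis applies with both $f_i$ and $g_i$ replaced by $u$, and
yields $\langle u,F-G\rangle=o(1)$. Taking $u=F^*$ and $u=G$ we obtain
\[
\|F-G\|_2^2=\langle F-F^*,F-G\rangle+\langle F^*,F-G\rangle
-\langle G,F-G\rangle=o(1).
\]
As $1\leq 2\nu$, statement (c) applies to $F^2$, $FG$ and $G^2$. Therefore
\[
\langle f_i,F-G\rangle^2\leq\Av\nu\cdot\langle\nu,(F-G)^2\rangle
\ll\|F-G\|_2^2+o(1)=o(1).
\]
Finally
$T(\mathbf{f})-T(\mathbf{g})=\langle f_i,F-G\rangle+\langle f_i-g_i,G\rangle$,
and the last term is $o(1)$ by (\ref{eq:cut}). This proves
(\ref{eq:transfer}).

Now let $0\leq f\leq\nu$ and $\Av f\geq\delta$. By (a) and
Lemma~\ref{Lem:Known}\,(1) there is some $g:\F\to[0,1]$ with
$\|f-g\|_{\mathrm{cut}}=o(1)$, and then eventually $\Av g\geq\delta/2$. From
(\ref{eq:transfer}) and Lemma~\ref{Lem:Known}\,(2) we get
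$T(f,\ldots,f)\geq c_0(k,\delta/2)-o(1)$, uniformly in $f$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Primes}}

We apply Theorem~\ref{thm:Relative} to the restriction of a sieve weight to a
random short interval. Put $\theta=\epsilon/(2\ell+2\epsilon)$, so that
\begin{equation}
\label{eq:H}
(\log N)^\ell\leq H^{1-2\theta},
\end{equation}
and let $m$ be as in Theorem~\ref{thm:Relative}. Let $w$ be a large constant
to be chosen later, put $W=\prod_{p\leq w}p$, and let $b\in[1,W]$ be coprime
to $W$. Choose a prime $M$ with $H/(2W)\leq M\leq H/W$, and identify $\F$ with
$\{1,\ldots,M\}$.

Fix a smooth real function $\chi$ supported in $[-1,1]$ with $\chi(0)=1$, and
put $\gamma=\int_0^\infty\chi'(v)^2\,dv$. Note that $\gamma\geq 1$. Set
\[
R=N^{1/(4m)},\qquad\mathcal{L}=\frac{\varphi(W)}{W}\log R,\qquad
\Lambda_R(n)=\sum_{d|n}\mu(d)\chi\Big(\frac{\log d}{\log R}\Big).
\]
Let $Y=\lfloor N/W\rfloor$, let $u$ be uniformly distributed on
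$\{1,\ldots,Y\}$, and define
\[
\nu(a)=\frac{\mathcal{L}}{\gamma}\,\Lambda_R\big(W(u+a)+b\big)^2,
\qquad 1\leq a\leq M.
\]
In the next two lemmas the constants $C,C_1,C_2$ and the implied constants
depend only on $m$ and $\chi$. The symbol $o(1)$ refers to $N\to\infty$ with
$w$ fixed.

The first lemma is a correlation estimate of the type introduced by Goldston
and Y\i ld\i r\i m \cite{GY}. Similar statements occur in
\cite[Appendix~D]{GT2} and \cite{Shao}. We include the standard proof, since
the uniformity matters here.

\begin{lemm}
\label{Lem:Sieve}
Let $a_1,\ldots,a_j\in[1,M]$ be distinct integers, and let $m_1,\ldots,m_j$ be
positive integers with sum at most $m$. Put
\[
\Delta=\prod_{i<i'}(a_i-a_{i'}),\qquad
\sigma=\frac{1}{w}+\sum_{p|\Delta,\;p>w}\frac{1}{p}.
\]
Then, uniformly in $b$ and the $a_i$,
\[
\E\prod_{i=1}^j\nu(a_i)^{m_i}=\mathcal{L}^{\sum(m_i-1)}
\big(\kappa+o(1)+\cO(e^{C\sigma}-1)\big).
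\]
Here $\kappa$ depends only on $\chi$ and the $m_i$, and $\kappa=1$ if all
$m_i$ equal $1$.
\end{lemm}

\begin{proof}
Write $n_i=W(u+a_i)+b$, and expand $\prod_i\Lambda_R(n_i)^{2m_i}$ as a sum
over $d_{iq}\leq R$, where $1\leq q\leq 2m_i$. The conditions $d_{iq}|n_i$ are
either incompatible or confine $u$ to one residue class. Replacing their
probability by their density causes a total error
$\cO(R^{2m}/Y)=\cO(WN^{-1/2})$, which is negligible.

By Fourier inversion, $\chi(v)=\int\phi(\xi)e^{-(1+\mathrm{i}\xi)v}\,d\xi$
with a rapidly decreasing function $\phi$. Put
$s_{iq}=(1+\mathrm{i}\xi_{iq})/\log R$. By the Chinese remainder theorem the
main term of $\E\prod_i\Lambda_R(n_i)^{2m_i}$ equals
\begin{equation}
\label{eq:integral}
\int\prod_{p>w}E_p\;\prod_{i,q}\phi(\xi_{iq})\,d\xi_{iq},\qquad
E_p=\frac{1}{p}\sum_{u\bmod p}\;\prod_{i:\,p|n_i}\;\prod_{q}(1-p^{-s_{iq}}).
\end{equation}
The non-constant terms of $E_p$ have total size $\cO(p^{-1-1/\log R})$. This
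justifies the interchange of sum and integral, and bounds the Euler product by
$(\log R)^{\cO(1)}$. We may therefore restrict the integral to
$|\xi_{iq}|\leq(\log R)^{1/2}$, with an error smaller than any power of
$\log R$.

For a non-empty set $J\subseteq\{1,\ldots,2m_i\}$ put
$s_{iJ}=\sum_{q\in J}s_{iq}$ and $\xi_{iJ}=\sum_{q\in J}\xi_{iq}$. If $p$ does
not divide $\Delta$, the events $p|n_i$ are disjoint, so that
\[
E_p=1+\sum_{i,J}(-1)^{|J|}p^{-1-s_{iJ}}.
\]
If $p|\Delta$, we still have $E_p=1+\cO(1/p)$. In both cases
\[
E_p=\Big(1+\cO\Big(\frac{1}{p^2}+\frac{\one_{p|\Delta}}{p}\Big)\Big)
\prod_{i,J}(1-p^{-1-s_{iJ}})^{(-1)^{|J|+1}}.
\]
The product of the first factors over $p>w$ is $1+\cO(e^{C\sigma}-1)$. In our
range $s_{iJ}=o(1)$, and the pole of $\zeta$ at $1$ gives
\[
\prod_{p>w}(1-p^{-1-s_{iJ}})=(1+o(1))\frac{|J|+\mathrm{i}\xi_{iJ}}{\mathcal{L}}.
\]
Since $\sum_J(-1)^{|J|+1}=1$ for each $i$, we arrive at
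\[
\prod_{p>w}E_p=\big(1+o(1)+\cO(e^{C\sigma}-1)\big)\,\mathcal{L}^{-j}
\prod_{i,J}(|J|+\mathrm{i}\xi_{iJ})^{(-1)^{|J|+1}}.
\]
The last product grows at most polynomially. We insert this expression into
(\ref{eq:integral}), extend the integral of the main term to all $\xi_{iq}$,
and multiply by $(\mathcal{L}/\gamma)^{\sum m_i}$. This gives the stated
formula. If all $m_i$ equal $1$, then $\kappa=1$, because
\[
\iint\frac{(1+\mathrm{i}\xi)(1+\mathrm{i}\xi')}{2+\mathrm{i}\xi+\mathrm{i}\xi'}
\,\phi(\xi)\phi(\xi')\,d\xi\,d\xi'=\int_0^\infty\chi'(v)^2\,dv=\gamma.\qedhere
\]
\end{proof}

\begin{lemm}
\label{Lem:Indep}
Let $\eta>0$. If $w$ is sufficiently large, and $N$ is sufficiently large in
terms of $w$, then for every choice of $b$ the function $\nu$ is
$(m,L,\eta)$-independent for some $L\geq\log N$ with
$L^\ell\leq M^{1-\theta}$.
\end{lemm}

\begin{proof}
All prime factors of $\Delta$ are less than $M$, so
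$\sigma\leq\log\log M+\cO(1)$. Hence Lemma~\ref{Lem:Sieve} gives
(\ref{eq:repeated}) with $L=(\log N)(\log M)^{C_1}$. By (\ref{eq:H}) we have
$L^\ell\leq M^{1-\theta}$ for large $N$.

For a non-zero class in $\F$, represented by $d\in[1,M-1]$, put
\[
\sigma_0(d)=\sum_{p|d,\;p>w}\frac{1}{p},\qquad
\tau(d)=C_2\big(e^{C_2\sigma_0(d)}-1\big),
\]
and let $\tau$ vanish on the zero class. For distinct $a_i$ we have
$\sigma\leq 1/w+\sum_{i\neq i'}\sigma_0(a_i-a_{i'})$. Non-negative numbers
$v_1,\ldots,v_n$ satisfy $e^{v_1+\dots+v_n}-1\leq\sum_q(e^{nv_q}-1)$. So, if
$C_2$ is large enough, Lemma~\ref{Lem:Sieve} yields
\[
\big|\E\,\nu(a_1)\cdots\nu(a_j)-1\big|
\leq o(1)+\cO(1/w)+\sum_{i\neq i'}\tau(a_i-a_{i'}).
\]
Writing $e^{C_2\sigma_0(d)}$ as a sum over the squarefree divisors of $d$, we
find
\[
\Av\tau\leq C_2\Big(\prod_{p>w}\Big(1+\frac{e^{C_2/p}-1}{p}\Big)-1\Big)
\ll\frac{1}{w}.
\]
Thus (\ref{eq:distinct}) holds, with $\Av\tau\leq\eta$, once $w$ and then $N$
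are large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Primes}]
We may assume that $\delta\leq 1$. Put $\delta_1=\delta/(48m\gamma)$ and
$\delta_2=\delta_1^2/4$. Let $c$ and $\eta\leq 1/4$ be the constants which
Theorem~\ref{thm:Relative} provides for $\delta_2$. None of these numbers
depends on $w$, so we can now fix $w$ according to Lemma~\ref{Lem:Indep}.

Let $\mathcal{A}$ be the given set of primes. By the pigeonhole principle we
can choose $b$ such that
\[
\mathcal{B}=\{n:\;Wn+b\in\mathcal{A},\;Wn+b>N^{2/3}\}
\]
has at least $\delta N/(2\varphi(W)\log N)$ elements. For large $N$ we have
$\mathcal{B}\subseteq(M,Y]$. Put $\mathcal{K}=\mathcal{L}/\gamma$, and define
the random function
\[
f(a)=\begin{cases}
\mathcal{K},&\text{if }1\leq a<M/2\text{ and }u+a\in\mathcal{B},\\
0,&\text{otherwise.}
\end{cases}
\]
Since $\Lambda_R(p)=1$ for primes $p>R$, we have $0\leq f\leq\nu$. Each
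element of $\mathcal{B}$ is counted for $(M-1)/2$ values of $u$, and therefore
\[
\E\Av f\geq\frac{\mathcal{K}|\mathcal{B}|}{3Y}\geq\frac{\delta}{24m\gamma}
=2\delta_1.
\]
On the other hand, (\ref{eq:distinct}) and (\ref{eq:repeated}) give
\[
\E(\Av f)^2\leq\E(\Av\nu)^2\leq 1+3\eta+L/M\leq 2.
\]
By the Cauchy--Schwarz inequality, $\Av f\geq\delta_1$ holds with probability
at least $\delta_1^2/2=2\delta_2$. Theorem~\ref{thm:Relative} now shows that
(\ref{eq:count}) holds for at least $\delta_2Y$ values of $u$.

As $\mathcal{K}\leq L$ and $k\leq\ell$, the terms with $h=0$ contribute at
most $\mathcal{K}^k/M\leq M^{-\theta}$ to (\ref{eq:count}). A progression
modulo $M$ whose terms lie in $[1,M/2)$ is a progression of integers, because
its second differences are multiples of $M$ of absolute value less than $M$.
So for each of these $u$ the set $\mathcal{B}\cap(u,u+M/2)$ contains at least
$cM^2/(4\mathcal{K}^k)$ increasing $k$-term progressions. A given progression
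arises from at most $M$ values of $u$. Hence $\mathcal{B}$ contains at least
\[
\frac{c\,\delta_2YM}{4\mathcal{K}^k}\gg_{k,\delta,\epsilon}\frac{NH}{\log^kN}
\]
progressions with difference at most $M$. The map $n\mapsto Wn+b$ turns them
into progressions in $\mathcal{A}$ with difference at most $WM\leq H$.
\end{proof}

It remains to deduce the Corollary. The function $\nu=p^{-1}\one_S$ satisfies
$\E\,\nu(a_1)\cdots\nu(a_j)=p^{-e(a)}$ for $j\leq m$, so it is
$(m,1/p,\eta)$-independent for every $\eta$. Fix $\delta'\in(0,\delta]$. By
Theorem~\ref{thm:Relative}, for large $M$ and with probability at least
$1-\delta'$, inequality (\ref{eq:count}) holds for $f=p^{-1}\one_A$ whenever
$A\subseteq S$ and $|A|\geq\delta pM$. The constant progressions contribute at
most $p^{-k}/M\leq M^{-\theta}$, so $A$ contains a non-constant one. Since
$\delta'$ can be taken arbitrarily small, the Corollary is proved.

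\end{document}
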